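\documentclass{amsart}

\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\hypersetup{allcolors=blue}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{teo}{Theorem}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\calL{\mathcal{L}}
\def\calP{\mathcal{P}}
\def\X{\mathscr{X}_{k,d,n}}
\def\git{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\title[Testing GIT stability on few members]{On the number of members needed to test the GIT stability of a linear system of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hattori and Zanardini showed that the GIT stability of a $k$-dimensional linear system of hypersurfaces of degree $d$ in $\P^n$ is decided by the sums of $k+1$ of its members. We prove that the invariants of sums of at most $(n+1)/d+10\sqrt{n+1}$ members already decide semistability, whatever $k$ is, and we give the corresponding criteria for stability and polystability. For $d\geq 3$ this number is optimal up to an absolute constant factor, and it is asymptotically optimal when $d$ is fixed. As an application, we find all pairs $(d,n)$ for which single members suffice.
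\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Write $\X$ for the Grassmannian whose points are the linear systems $\calL\simeq\P^k$ of hypersurfaces of degree $d\geq 2$ in $\P^n$. The group $SL_{n+1}$ acts on it, and the general tool for the resulting problem in geometric invariant theory (GIT) is the following.

\begin{teo}[{Hattori--Zanardini \cite[Theorem 1.1]{HZ}}]
A point $\calL\in\X$ is stable (resp. semistable) exactly when all the hypersurfaces $H_1+\ldots+H_{k+1}$, where $H_1,\ldots,H_{k+1}$ generate $\calL$, are stable (resp. semistable).
\end{teo}

The hypersurfaces to be tested have degree $d(k+1)$, and $k+1$ can be as large as $\binom{n+d}{d}$. By contrast, the classical criteria of Miranda for pencils of plane cubics \cite{Miranda} and of Wall for nets of conics \cite{Wall77, Wall83} can be expressed through the invariants of single members. This suggests the question:
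\begin{quote}
\centering\it How many members of a linear system must be added together before the invariants of the sum detect its stability?
\end{quote}

To make it precise, fix $s\geq 1$ and homogeneous generators $J_1,\ldots,J_M$ of the ring of invariants of forms of degree $ds$ in $n+1$ variables. Evaluating them on sums of $s$ members gives a tuple of multihomogeneous forms on $\calL^s\simeq(\P^k)^s$,
\[
\Phi_s(\calL)\doteq\big(J_\alpha(H_1+\ldots+H_s)\big)_{1\leq\alpha\leq M}.
\]
This is a vector in a representation of $SL_{k+1}$, and its stability always refers to that group. For instance, if $d=2$ then $\Phi_1(\calL)$ is the discriminant of $\calL$. Our main result says that $s$ can be taken independent of $k$.

\begin{thm}[= Theorem \ref{circuitTHM} + Theorem \ref{mainTHM}]\label{thmINTRO}
Let $\calL\in\X$ and let
\[
s\geq\min\left\{k+1,\ n,\ \left\lfloor\frac{n+1}{d}+10\sqrt{n+1}\right\rfloor\right\}.
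\]
\begin{enumerate}[(i)]
\item $\calL$ is semistable if and only if $\Phi_s(\calL)$ is semistable.
\item $\calL$ is stable if and only if $\Phi_s(\calL)$ is stable and the sum of $2n+1$ general members of $\calL$ is stable. The last condition holds as soon as some member, or some sum of members, is stable.
\item $\calL$ is polystable if and only if $\Phi_s(\calL)$ is polystable and the sum of one set of generators is polystable.
\item The sum of a given set of generators is semistable if and only if $\Phi_s(\calL)$ is semistable for the maximal torus of $SL_{k+1}$ that fixes those generators.
\end{enumerate}
Moreover, $\Phi_s$ induces a finite morphism between the two GIT quotients.
\end{thm}

By (iv), the theorem of \cite{HZ} is what one obtains by applying the Hilbert--Mumford criterion to $\Phi_s(\calL)$ (see Remark \ref{recover}). The new criterion uses the invariants of the sums, and not only their semistable locus. In exchange, for fixed $d$ their degree drops from $d(k+1)$ to at most $n+O(\sqrt n)$. A direct consequence is:

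\begin{cor}[= Corollary \ref{oneinv}]
With $s$ as above, $\calL$ is semistable if and only if, for some homogeneous invariant $J$ of positive degree, the equation $J(H_1+\ldots+H_s)=0$ defines a semistable divisor in $\calL^s$. In that case the sum of $s$ general members of $\calL$ is semistable.
\end{cor}

The bound cannot be improved by much. Let $s(d,n)$ be the least $s$ for which statement (i) holds for all $k$ and all $\calL\in\X$.

\begin{thm}[= Theorem \ref{sharpTHM}]\label{sharpINTRO}
For all $d\geq 3$ and $n\geq 1$,
\[
\max\left\{\left\lceil\frac{n+1}{d}\right\rceil,\ \frac{\sqrt{n+1}}{12}\right\}\leq s(d,n)\leq\frac{n+1}{d}+10\sqrt{n+1}.
\]
\end{thm}

Thus $s(d,n)$ has the order of $n/d+\sqrt n$, uniformly in $d\geq3$, and $s(d,n)\sim n/d$ whenever $d=o(\sqrt n)$. In particular, the natural guess $s(d,n)=\lceil (n+1)/d\rceil$ is false in general, although it is asymptotically correct in each degree $d\geq 3$. We do not determine the exact value of $s(d,n)$ in general, and we do not claim that the upper bound is sharp for quadrics.

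As an application, we delimit the range in which the criteria of Miranda and Wall extend to all linear systems.

\begin{thm}[= Theorem \ref{singleTHM}]\label{singleINTRO}
We have $s(d,n)=1$ if and only if $n\leq 2$, or $n=3$ and $d$ is even.
\end{thm}

Theorem \ref{thmINTRO} rests on a statement of Helly type, Theorem \ref{circuitTHM}: if every $s$ members of $\calL$ have a common destabilizing one-parameter subgroup, then all the members do. We degenerate a minimal counterexample to one that is preserved by a full group of triangular matrices. We then study the representations of that group whose dimension is small compared with the square of its rank.

We close with the relation to earlier work. Part of the results of \cite{HZ} was found independently by Papazachariou \cite{Pap}. Hattori, Papazachariou and Zanardini \cite[Section 2.1]{HPZ} added a polystability criterion, and Abban and Hattori \cite{AH} proved analogues for K-stability. These criteria all test sums of $k+1$ generators, over all choices or over all torus-invariant choices. In \cite{HPZ} it is also proved that a net of quadric surfaces is (semi)stable exactly when its discriminant is.

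For $s=1$ the Helly property is the subject of Losik--Michor--Popov \cite{LMP}, Kraft--Wallach \cite{KW} and B\"urgin \cite{Bur}, and its equivalence with the finiteness of polarization is taken from \cite{LMP,KW}. Those two papers establish it for binary forms, \cite{KW} treats plane cubics, and the case of quadrics is due to B\"urgin--Draisma \cite{BD}. The positive half of Theorem \ref{singleINTRO} belongs to this circle of ideas, and we include a proof because it follows quickly from our lemmas. Degenerating a subspace of a null cone to a Borel-fixed one is a familiar device, used for example in \cite{DKK}. Here the Borel subgroup acts on the generators and not on the variables.

The ground field is $\C$.

\section{Notations and relevant background}

We fix $n\geq1$ and $d\geq 2$, and we set
\[
N\doteq n+1,\qquad V\doteq H^0(\P^n,\mathcal O(1)),\qquad W\doteq S^dV,\qquad G\doteq SL(V).
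\]
A vector in a representation of a reductive group is \emph{semistable} if the closure of its orbit misses the origin, and \emph{unstable} otherwise. It is \emph{polystable} if it is non-zero with closed orbit, and \emph{stable} if in addition its stabilizer is finite. We refer to \cite{PV} for the standard facts of invariant theory.

Let $\lambda$ be a one-parameter subgroup of $GL(V)$, acting with weights $a_0,\ldots,a_n$ on a basis of $V$. We put $\tr\lambda\doteq\sum a_i$, and we denote by $\omega(f,\lambda)$ the least weight of a monomial of a form $f$, with $\omega(0,\lambda)=\infty$. Unlike \cite{HZ}, we do not shift the weights. One has $\omega(fg,\lambda)=\omega(f,\lambda)+\omega(g,\lambda)$.

\begin{defi}
A subspace $L\subset W$ is \textbf{null} if there is a one-parameter subgroup $\lambda$ of $G$ with $\omega(f,\lambda)>0$ for all $f\in L$. A tuple of forms is null if its span is.
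\end{defi}

By the Hilbert--Mumford criterion, a tuple $f\in W^r$ is null if and only if all homogeneous $G$-invariants of positive degree on $W^r$ vanish at $f$. In particular, the null tuples form a closed set.

\begin{lema}\label{mass}
Let $f=(f_1,\ldots,f_r)$ be a tuple of non-zero forms in $W$, and let $J$ be a $G$-invariant of multidegree $\mu\neq0$ with $J(f)\neq 0$. Put $m_i\doteq N\mu_i/(d|\mu|)$. Then $\sum m_i=N/d$, and every one-parameter subgroup $\lambda$ of $GL(V)$ satisfies
\begin{equation}\label{massineq}
\sum_{i=1}^r m_i\,\omega(f_i,\lambda)\leq\tr\lambda .
\end{equation}
\end{lema}

\begin{proof}
For $g\in GL(V)$ we have $J(gf)=\det(g)^{d|\mu|/N}J(f)$. If $g=\lambda(t)$, the left side has order at least $\sum\mu_i\,\omega(f_i,\lambda)$ at $t=0$.
\end{proof}

We call $m_1,\ldots,m_r$ a set of \textbf{masses} for $f$.

\subsection{Quotients in stages}

The next lemma is standard.

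\begin{lema}\label{stages}
Let a reductive group $G_1\times G_2$ act linearly on $U$, and let $\psi:U\to U'$ be a $G_1$-invariant and $G_2$-equivariant map to a $G_2$-module. Assume that the components of $\psi$ are homogeneous polynomials of positive degree, and that $\psi^{-1}(0)$ is the $G_1$-unstable locus. Then the induced map $U\git G_1\to U'$ is finite, and for $u\in U$:
\begin{enumerate}[(i)]
\item $u$ is semistable for $G_1\times G_2$ if and only if $\psi(u)$ is semistable for $G_2$;
\item $u$ is polystable (resp. stable) for $G_1\times G_2$ if and only if $u$ is polystable (resp. stable) for $G_1$ and $\psi(u)$ is polystable (resp. stable) for $G_2$.
\end{enumerate}
\end{lema}

\begin{proof}
Finiteness is Hilbert's theorem that a ring of invariants is finite over any subring generated by homogeneous invariants which cut out the unstable locus. Hence $\psi$ maps the orbit closure of $u$ onto that of $\psi(u)$, which gives (i).

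A finite equivariant map preserves the dimensions of orbits, and an orbit is closed if and only if its image is. So in (ii) we may replace $\psi$ by the quotient map $\pi:U\to U\git G_1$. Suppose that the $G_1\times G_2$-orbit of $u$ is closed. Then its image is closed. The $G_1$-orbits in it all have the same dimension, so they are closed too. Conversely, suppose that $G_1u$ and $G_2\pi(u)$ are closed, and let $u'$ lie on the closed $G_1\times G_2$-orbit in the orbit closure of $u$. Then $\pi(u')=\pi(gu)$ for some $g\in G_2$. Both points have closed $G_1$-orbits, so $u'\in G_1gu$. Finally, in this situation the stabilizer of $u$ is an extension of $(G_2)_{\pi(u)}$ by $(G_1)_u$.
\end{proof}

Let $\calL\in\X$, let $r=k+1$, and let $f\in W^r$ be a basis of the underlying vector space $L$, defining generators $H_1,\ldots,H_r$. We view $f$ as a row vector, on which $r\times r$ matrices act from the right. It is stable for $SL_r$ and for the diagonal torus $T_r\subset SL_r$. Apply Lemma \ref{stages} with $G_2=G$ to the maps $f\mapsto f_1\wedge\ldots\wedge f_r$ and $f\mapsto f_1\cdots f_r$. This gives the following (cf. \cite{Wall83}).

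\begin{lema}\label{dictionary}
The system $\calL$ is semistable, polystable or stable if and only if $f$ is so for $G\times SL_r$. The hypersurface $H_1+\ldots+H_r$ is semistable, polystable or stable if and only if $f$ is so for $G\times T_r$.
\end{lema}

\subsection{Two tests for semistability}

These well-known tests are needed only for the examples.

\begin{lema}\label{kempf}
Suppose that $L$ is preserved by a group $\Gamma\subset GL(V)$ for which $V=\bigoplus V_j$ is a sum of pairwise non-isomorphic irreducible modules. Suppose also that, for every non-zero $g\in L$, the convex hull of the multidegrees occurring in $g$ contains the point $\frac dN(\dim V_j)_j$. Then $\calL$ is semistable.
\end{lema}

\begin{proof}
If $\calL$ is unstable, its optimal destabilizing filtration of $V$ is unique \cite{Kempf}, hence $\Gamma$-invariant. So $\calL$ is destabilized by some $\lambda$ in $G$ that is scalar on each $V_j$. By Gaussian elimination, the Hilbert--Mumford weight of $\calL$ is the sum of the numbers $\omega(g,\lambda)$ over a suitable basis of $L$. The hypothesis makes all these numbers non-positive, a contradiction.
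\end{proof}

Given non-negative numbers attached to the monomials of $f_1,\ldots,f_r$, define the \emph{load} of $f_i$ as the sum of the numbers on its monomials. Define the load of a variable as the sum of all the numbers, each multiplied by the exponent of that variable in the corresponding monomial.

\begin{lema}[cf. {\cite[Proposition 1.2]{DK}}]\label{free}
Suppose that no monomial occurs in two of the $f_i$, and that no two monomials of the same $f_i$ have a common factor of degree $d-1$. Suppose that numbers can be attached so that all the $f_i$ have the same positive load, and all the variables have the same load. Then $\calL$ is semistable.
\end{lema}

\begin{proof}
The second hypothesis says that $f$ is semistable for the diagonal torus of $G\times SL_r$. Let $f'\neq0$ have minimal norm in the closure of its torus orbit, for a norm invariant under the unitary groups. The diagonal part of the moment map vanishes at $f'$. The first hypothesis says that no two weights of $f$, and hence of $f'$, differ by a root. So the whole moment map vanishes at $f'$. By the Kempf--Ness theorem \cite{KN}, $f'$ has a closed $G\times SL_r$-orbit, and $f$ is semistable.
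\end{proof}

\section{Minimal non-null subspaces}

\begin{defi}
A \textbf{circuit} is a subspace of $W$ which is not null, but all of whose proper subspaces are null. We write $\gamma(d,n)$ for the largest dimension of a circuit.
\end{defi}

This section is devoted to the following bound.

\begin{thm}\label{circuitTHM}
We have $\gamma(d,n)\leq\min\{n,\ N/d+10\sqrt N\}$.
\end{thm}

\subsection{Triangular circuits}

We let endomorphisms of $V$ act on forms as derivations.

\begin{lema}\label{borel}
If there is a circuit of dimension $r$, then there is one with a basis $f_1,\ldots,f_r$ for which there exist $e_{ij}\in\mathrm{End}(V)$, $1\leq i\leq j\leq r$, such that the $e_{ii}$ are semisimple and
\begin{equation}\label{relations}
[e_{ij},e_{ab}]=\delta_{ja}e_{ib}-\delta_{bi}e_{aj},\qquad e_{ij}f_a=\delta_{ja}f_i.
\end{equation}
\end{lema}

\begin{proof}
Let $Z\subset W^r$ be the set of tuples $f$ such that $fA$ is null for every singular $r\times r$ matrix $A$. It is a closed cone, invariant under $G\times GL_r$. A linearly dependent tuple satisfies $f=fA$ for some singular $A$. Hence the non-null tuples in $Z$ are exactly the bases of circuits.

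The projective variety $\P(Z)\git G$ is therefore non-empty. By Borel's fixed point theorem, it has a point fixed by the group $B\subset GL_r$ of upper triangular matrices. Represent this point by a tuple $f\in Z$ with closed non-zero $G$-orbit. For $b\in B$, the tuple $fb$ also has a closed orbit, and it has the same invariants as a scalar multiple of $f$. Thus $fb=gf$ for some $g\in GL(V)$.

Put $\Gamma\doteq\{g\in GL(V): gf\in fB\}$. We have shown that the homomorphism $\Gamma\to B$, $g\mapsto b$, is onto. Its kernel is the stabilizer of $f$ in $GL(V)$. This contains $G_f$ with finite index, because some invariant of positive degree does not vanish at $f$. The stabilizer of a point with closed orbit is reductive (Matsushima's theorem, see \cite{PV}), so the kernel is reductive.

It follows that the unipotent radical of $\Gamma$ maps isomorphically onto that of $B$. Choose a torus of $\Gamma$ that maps isogenously onto the diagonal torus of $B$. Together with the unipotent radical it generates a subgroup that maps isogenously onto $B$. We let $e_{ij}$ be the elements of its Lie algebra that correspond to the matrix units.
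\end{proof}

We call the data of Lemma \ref{borel} a \textbf{triangular circuit}, and we always equip it with a set of masses. All the masses are positive, since deleting any $f_i$ leaves a null tuple.

The same argument, with the diagonal torus in place of $B$, gives a fact that we will need in Section \ref{sec:crit}.

\begin{lema}\label{torus}
In any degree, a non-null tuple of forms has a non-null subtuple with at most $N$ entries.
\end{lema}

\begin{proof}
Let $r$ be the length of a minimal non-null subtuple. Let $Z$ be the closed cone of $r$-tuples that become null when any one entry is deleted. The diagonal torus $(\C^\times)^r$ fixes a point of $\P(Z)\git G$. A representative $f$ with closed orbit has no zero entry. As above, the subgroup of $GL(V)$ that rescales each $f_i$ maps onto $(\C^\times)^r$. Hence $r\leq N$.
\end{proof}

\begin{lema}\label{rankone}
Consider a triangular circuit with $r\geq2$. If $e_{12},\ldots,e_{1r}$ all have rank one, then $d\geq 3$ and $r-1<N/d$.
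\end{lema}

\begin{proof}
Let $j\geq2$. The operator $e_{1j}$ is nilpotent, so it equals $x\,\partial/\partial y$ for two members $x,y$ of a basis of $V$. By (\ref{relations}), the variable $y$ does not occur in $f_a$ for $a\neq j$. Moreover $f_j=yh+h'$ and $f_1=xh$, with $h,h'$ free of $y$. Give $y$ the weight $-1$ and the other variables the weight $0$. Then (\ref{massineq}) reads $m_j\geq 1$. Summing over $j$ and using $m_1>0$, we get $N/d>r-1$.

If $d=2$, we may take $h$ as one of the variables other than $y$, and give it the weight $1$. Then (\ref{massineq}) gives $m_1\leq0$, which is false.
\end{proof}

\subsection{Counting the small masses}

At most $N/d$ masses can be $\geq 1$, so the point is to count the others.

\begin{prop}\label{small}
In a triangular circuit, at most $10\sqrt N$ of the masses are smaller than $1$.
\end{prop}

The model to keep in mind is a space $V$ made of $a$ copies of the standard representation, $b$ copies of its dual, and some characters. We will show that every $V$ of small dimension looks like this at some pair of indices $i<l$, and that $m_i\leq a-b\leq m_l$ there. The following lemma supplies the inequalities.

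\begin{lema}\label{filtration}
Let $X\subset Y\subset V$ be subspaces. Write $V=V_1\oplus V_0\oplus V_{-1}$ with $X=V_1$ and $Y=V_1\oplus V_0$, and let $\lambda$ act on $V_a$ with weight $a$. Let $\Xi$ be a finite set of endomorphisms $\xi$ with
\[
\xi V\subset Y,\qquad \xi Y\subset X,\qquad \xi X=0.
\]
Then $\omega(\xi g,\lambda)\geq\omega(g,\lambda)+1$ for all $\xi\in\Xi$ and all forms $g$. Assume further that, for some $\phi\in X^\perp\subset V^*$, the linear forms $\phi\circ\xi$ span $Y^\perp$. If $\omega(g,\lambda)<0$, then equality holds for at least one $\xi\in\Xi$.
\end{lema}

\begin{proof}
Each $\xi$ raises weights by at least one, which gives the inequality. Let $\bar\xi$ be the component of $\xi$ that raises them by exactly one, and let $g_0\neq0$ be the part of $g$ of least weight. Suppose that $\omega(g,\lambda)<0$ and that equality never holds. Then $\bar\xi g_0=0$ for all $\xi$. In other words, the function $g_0$ on $V^*$ is constant along the flows of the vector fields $\phi'\mapsto\phi'\circ\bar\xi$.

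Since $g_0$ has negative weight, it vanishes on the subspace $V_{-1}^\perp$. We may assume that $\phi$ lies in this subspace, because $\phi\circ\xi$ depends only on $\phi|_Y$. On $V_{-1}$ we have $\phi\circ\bar\xi=\phi\circ\xi$. So at the point $\phi$ the vector fields span the normal space of $V_{-1}^\perp$. Hence $g_0$ vanishes on a neighbourhood of $\phi$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Suppose that $p>10\sqrt N$ masses are smaller than $1$. Relabel the corresponding indices $1,\ldots,p$, keeping their order. We will only use the $e_{ij}$ with both indices among these. They satisfy (\ref{relations}), and they annihilate the remaining forms $f_a$. The $e_{ii}$ are linearly independent, commuting and semisimple, so $p\leq N$ and $N>100$. Their eigenvalues grade $V$ by \emph{weights} in $\C^p$, and $e_{ij}$ shifts these by $\epsilon_i-\epsilon_j$. Put
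\[
w\doteq\lceil\sqrt{2N}\rceil,\qquad u\doteq\lceil\sqrt{12N}\rceil,\qquad \rho\doteq\lfloor N/u\rfloor.
\]
Then
\[
2(6\rho+1)+u+2(w-1)<(2\sqrt{12}+2\sqrt2)\sqrt N+3<10\sqrt N+1<p+1.
\]
So $\{1,\ldots,p\}$ contains intervals $S_-<S_0<S_+$, of sizes $6\rho+1$, $u$ and $6\rho+1$, such that $j-i\geq w$ and $l-j\geq w$ for all $i\in S_-$, $j\in S_0$, $l\in S_+$. From now on the letters $i,j,l$, with or without primes, range over these three intervals respectively.

\medskip
\noindent\emph{Step 1: we have $e_{ij}e_{j'l}=0$ whenever $j<j'$.}
Consider the products
\[
e_{ab}\,e_{a'b'},\qquad i\leq a<b\leq j,\quad j'\leq a'<b'\leq l.
\]
There are at least $\binom{w+1}{2}^2>N^2$ of them, and their weights are distinct. Hence one of them is zero. Take its commutators successively with $e_{ia}$, $e_{bj}$, $e_{j'a'}$ and $e_{b'l}$, omitting those whose two indices agree. Each of these operators commutes with one of the two factors, so the result is $\pm e_{ij}e_{j'l}$.

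\medskip
\noindent\emph{Step 2: splitting $e_{il}$.}
Take the commutator of the identity of Step 1 with $e_{jj'}$, once and then twice. This gives $e_{ij}e_{jl}=e_{ij'}e_{j'l}$ and $e_{ij'}e_{jl}=0$. So there are operators $P_{il}$ and $Q_{il}$, of weight $\epsilon_i-\epsilon_l$, such that for all $j,j'$
\begin{equation}\label{PQ}
e_{ij}e_{j'l}=\delta_{jj'}P_{il},\qquad e_{j'l}e_{ij}=-\delta_{jj'}Q_{il},\qquad e_{il}=P_{il}+Q_{il}.
\end{equation}
The product of any two of the operators $P_{il},Q_{il},P_{i'l'},Q_{i'l'}$, equal or not, is zero. Indeed, write the first factor using a middle index $j$, and the second using $j'\neq j$. The operators involving $j$ commute with those involving $j'$. So the product can be rearranged to contain a factor $e_{ij}e_{j'l'}=0$.

From (\ref{relations}) and (\ref{PQ}) we also get, for $l<l'$ and $i'<i$,
\begin{equation}\label{equivariance}
[P_{il''},e_{ll'}]=\delta_{l''l}P_{il'},\qquad [e_{i'i},P_{i''l}]=\delta_{ii''}P_{i'l},
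\end{equation}
and the same with $Q$ in place of $P$.

\medskip
\noindent\emph{Step 3: for fixed $i$, all but at most $3\rho$ indices $l$ have the following property.}
\begin{itemize}
\item[$(\ast)$] Put $X=\im P_{il}$ and $Y=\ker Q_{il}$. There are a set $S\subset S_+$ containing $l$ and a form $\phi\in X^\perp$ such that $\im P_{il'}\subset X$ and $\ker Q_{il'}\supset Y$ for all $l'\in S$, and such that the forms $\phi\circ Q_{il'}$, $l'\in S$, span $Y^\perp$ even after any one of them is omitted.
\end{itemize}

Set $\hat X\doteq\sum_l\im P_{il}$ and $\hat Y\doteq\bigcap_l\ker Q_{il}$. By (\ref{PQ}), the image of the map $V\to V^u$, $v\mapsto(e_{ij}v)_j$, contains $\hat X^u$. Likewise, the image of $V^*\to (V^*)^u$, $\phi\mapsto(\phi\circ e_{ij})_j$, contains $(\hat Y^\perp)^u$. Therefore
\[
\dim\hat X\leq\rho,\qquad\codim\hat Y\leq\rho.
\]
Both subspaces are graded, and by (\ref{equivariance}) both are preserved by the $e_{ll'}$. Let $\Lambda\subset\C^p$ be the span of the weights of $\hat X$ and of $V/\hat Y$, so that $\dim\Lambda\leq2\rho$.

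Discard the index $l$ if $\epsilon_l-\epsilon_i\in\Lambda$, or if $\epsilon_l-\epsilon_{l'}\in\Lambda$ for some $l'>l$. Choosing one such vector for each discarded $l$ gives a linearly independent family. So at most $2\rho$ indices are discarded. Let $S^*\subset S_+$ consist of the others.

For $l<l'$ in $S^*$, the weight of $e_{ll'}$ is not in $\Lambda$. Hence $e_{ll'}\hat X=0$ and $e_{ll'}V\subset\hat Y$. Now (\ref{equivariance}) gives $P_{il'}=P_{il}e_{ll'}$ and $Q_{il'}=-e_{ll'}Q_{il}$, so
\begin{equation}\label{nested}
\im P_{il'}\subset\im P_{il},\qquad\ker Q_{il'}\supset\ker Q_{il}.
\end{equation}
Moreover, the weights of $\im Q_{il}$ lie in $\Lambda+\epsilon_i-\epsilon_l$. For $l\in S^*$ these cosets are distinct from each other and from $\Lambda$. Thus the sum of $\hat X$ and the spaces $\im Q_{il}$, $l\in S^*$, is direct. Consequently, given any forms $\phi_l\in(\ker Q_{il})^\perp$ for $l\in S^*$, there is $\phi\in\hat X^\perp$ with $\phi\circ Q_{il}=\phi_l$ for all $l\in S^*$.

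Choose the $\phi_l$ in decreasing order of $l$. By (\ref{nested}), the forms chosen before $\phi_l$ lie in $(\ker Q_{il})^\perp$. We take $\phi_l$ outside every proper subspace of $(\ker Q_{il})^\perp$ that is spanned by some of them. All these forms lie in $\hat Y^\perp$. So, with at most $\rho$ exceptions, $\phi_l$ lies in the span of the $\phi_{l'}$ with $l'>l$. For a non-exceptional $l$, our choice forces this span to be all of $(\ker Q_{il})^\perp$. If omitting one $\phi_{l'}$ reduces the span to a hyperplane, then $\phi_l$ lies outside that hyperplane. Hence $(\ast)$ holds with $S=\{l'\in S^*:l'\geq l\}$.

\medskip
\noindent\emph{Step 4: conclusion.}
The argument of Step 3 applies equally with $l$ fixed and $i$ varying. One exchanges $P$ and $Q$, reverses the order, and uses the second identity of (\ref{equivariance}). So for fixed $l$, all but at most $3\rho$ indices $i$ have the following property.
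\begin{itemize}
\item[$(\ast')$] Put $X'=\im Q_{il}$ and $Y'=\ker P_{il}$. There are a set $S'\subset S_-$ and a form $\phi'\in X'^\perp$ such that $\im Q_{i'l}\subset X'$ and $\ker P_{i'l}\supset Y'$ for all $i'\in S'$, and such that the forms $\phi'\circ P_{i'l}$, $i'\in S'$, span $Y'^\perp$.
\end{itemize}
At most $6\rho(6\rho+1)$ of the $(6\rho+1)^2$ pairs $(i,l)$ fail one of the two properties. Fix a pair that has both.

By $(\ast)$ and the vanishing of products in Step 2, we have $X\subset Y$, and the operators $e_{il'}=P_{il'}+Q_{il'}$, $l'\in S$, satisfy the three inclusions of Lemma \ref{filtration}. Also $\phi\circ e_{il'}=\phi\circ Q_{il'}$. Let $\lambda$ be as in that lemma, so that $\tr\lambda=\rk P_{il}-\rk Q_{il}$. For any one of the $r$ forms $f_a$, apply the lemma to $\Xi=\{e_{il'}:l'\in S,\ l'\neq a\}$. These operators annihilate $f_a$, so $\omega(f_a,\lambda)\geq0$. Since $f_i=e_{il}f_l$, we even have $\omega(f_i,\lambda)\geq1$. Now (\ref{massineq}) gives
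\[
m_i\leq\rk P_{il}-\rk Q_{il}.
\]

In the same way, Lemma \ref{filtration} applies to $X'\subset Y'$ and $\Xi=\{e_{i'l}:i'\in S'\}$. The corresponding $\lambda'$ has $\tr\lambda'=-\tr\lambda$. For $a\neq l$ these operators annihilate $f_a$, so $\omega(f_a,\lambda')\geq0$. If $\omega(f_l,\lambda')<0$, then $\omega(f_l,\lambda')+1=\omega(f_{i'},\lambda')\geq0$ for some $i'$. Thus $\omega(f_l,\lambda')\geq-1$ in any case, and (\ref{massineq}) gives $-m_l\leq\tr\lambda'$. Altogether,
\[
0<m_i\leq\rk P_{il}-\rk Q_{il}\leq m_l<1,
\]
which is impossible for an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circuitTHM}]
Take a triangular circuit of dimension $r=\gamma(d,n)$. Its masses are positive and add up to $N/d$, so Proposition \ref{small} gives $r\leq N/d+10\sqrt N$.

The $e_{ii}$ are linearly independent and simultaneously diagonalizable, so $r\leq N$. If $r=N$, they span all the diagonal matrices. Then each $e_{1j}$, $j\geq2$, is a non-zero multiple of a matrix unit, and Lemma \ref{rankone} gives $N-1<N/3$. This is false, so $r\leq n$.
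\end{proof}

\section{The stability criterion}\label{sec:crit}

For $f\in W^r$ and $y\in\C^r$, write $f_y\doteq\sum y_if_i$. With $J_1,\ldots,J_M$ as in the introduction, we define
\[
\Phi_s(f)\doteq\big(J_\alpha(f_{y^{(1)}}\cdots f_{y^{(s)}})\big)_{1\leq\alpha\leq M},
\]
a tuple of polynomials in $(y^{(1)},\ldots,y^{(s)})\in(\C^r)^s$. The map $\Phi_s$ is $G$-invariant and $GL_r$-equivariant, and it takes values in a finite-dimensional $GL_r$-module $U_s$. Its components are homogeneous of positive degree in $f$, and we grade $\C[U_s]$ accordingly. If $f$ is a basis for $\calL$, we write $\Phi_s(\calL)$ for $\Phi_s(f)$. Its stability depends neither on the basis nor on the choice of the $J_\alpha$.

\begin{lema}\label{product}
Let $L$ be the span of $f\in W^r$. Then $\Phi_s(f)=0$ if and only if every subspace of $L$ of dimension at most $s$ is null. If $s\geq\min\{r,\gamma(d,n)\}$, this happens if and only if $f$ is null.
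\end{lema}

\begin{proof}
If $s$ forms span a null subspace, their product is unstable. Conversely, suppose that some subspace of dimension at most $s$ is not null. Then a non-constant multihomogeneous invariant of $s$ forms is not identically zero on $L^s$. The product of its $s!$ permuted copies has the same degree in each form, and it is non-zero at some $g\in L^s$. So $g$ has a set of equal masses, and (\ref{massineq}) gives $\omega(g_1\cdots g_s,\lambda)\leq0$ for all $\lambda$ in $G$. Thus $g_1\cdots g_s$ is semistable and $\Phi_s(f)\neq0$.

The last assertion holds because every non-null subspace contains a circuit.
\end{proof}

The stable case needs one more ingredient.

\begin{lema}\label{general}
Let $f$ be a basis for $\calL$. The following are equivalent:
\begin{enumerate}[(a)]
\item $f$ is stable for $G$;
\item the sum of $2n+1$ general members of $\calL$ is stable;
\item some sum of members of $\calL$ is stable.
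\end{enumerate}
\end{lema}

\begin{proof}
Clearly (b) implies (c). If (a) fails, some non-trivial $\lambda$ in $G$ has $\omega(g,\lambda)\geq0$ for all $g\in L$, so (c) fails.

Assume (a). As the coordinates vary, only finitely many sets of monomials can occur in $f$. So there is an integer $e>0$ such that
\[
\omega(x,\lambda)+e\min_i\omega(f_i,\lambda)\leq0
\]
for all $\lambda$ in $G$ and all non-zero $x\in V$. In other words, the tuple $(xf_i^e)_i$ is never null. Let $Z_j(x)\subset L^j$ be the set of tuples $g$ for which the forms $xh^e$, with $h$ in the span of $g$, span a null subspace. This condition is closed in $(g,x)$ and invariant under $GL_j$. By Lemma \ref{torus}, $Z_{n+1}(x)\neq L^{n+1}$.

Let $C$ be an irreducible component of $Z_{2n+1}(x)$. It is invariant under the connected group $GL_{2n+1}$, hence under permutations of the entries. In the function field of $C$, let $\tau_i$ be the transcendence degree of the coordinates of $g_i$ over those of $g_1,\ldots,g_{i-1}$. By symmetry, $\tau_1\geq\tau_2\geq\ldots$. The first $n+1$ entries lie in $Z_{n+1}(x)$, so $\tau_i<\dim L$ for $i\geq n+1$. Therefore $C$ has codimension at least $n+1$.

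Up to scalars, $x$ moves in a space of dimension $n$. So a general $g\in L^{2n+1}$ lies in no $Z_{2n+1}(x)$. Let $\lambda$ be non-trivial in $G$. It has a positive weight on some $x$, and hence $\omega(g_i,\lambda)<0$ for some $i$. Since $2n\geq\gamma(d,n)$, Lemma \ref{product} shows that the product of any $2n$ entries of a general $g$ is semistable. Thus $\omega(g_1\cdots g_{2n+1},\lambda)<0$, which proves (b).
\end{proof}

We can now establish the criterion.

\begin{thm}\label{mainTHM}
Let $s\geq\min\{k+1,\gamma(d,n)\}$. Then statements (i)--(iv) of Theorem \ref{thmINTRO} hold for every $\calL\in\X$, and $\Phi_s$ induces a finite morphism
\[
\X\git G\longrightarrow\mathrm{Proj}\,\C[U_s]^{SL_{k+1}}.
\]
\end{thm}

\begin{proof}
Put $r=k+1$. By Lemma \ref{product}, we may apply Lemma \ref{stages} to $\Phi_s:W^r\to U_s$, with $G_1=G$ and with $G_2=SL_r$ or $G_2=T_r$. Together with Lemma \ref{dictionary}, this gives (i) and (iv). It also shows that $\calL$ is stable (resp. polystable) if and only if $\Phi_s(\calL)$ is so for $SL_r$ and a basis $f$ is so for $G$. Hence (ii) follows from Lemma \ref{general}.

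If the sum of one set of generators is polystable, the corresponding basis is polystable for $G\times T_r$, hence for $G$. Conversely, let $\calL$ be polystable. The closed $G\times SL_r$-orbit of $f$ contains a closed $G\times T_r$-orbit, and the latter contains a basis of $L$. The sum of the corresponding generators is polystable. This proves (iii).

Finally, $\C[W^r]^G$ is a finite graded module over $\C[U_s]$. This remains true after taking $SL_r$-invariants, and $\C[W^r]^{SL_r}$ is the homogeneous coordinate ring of $\X$.
\end{proof}

\begin{cor}\label{oneinv}
Let $s\geq\min\{k+1,\gamma(d,n)\}$. Then $\calL$ is semistable if and only if $J(f_{y^{(1)}}\cdots f_{y^{(s)}})$ is semistable for $SL_{k+1}$, for some homogeneous invariant $J$ of positive degree. In that case the sum of $s$ general members of $\calL$ is semistable.
\end{cor}

\begin{proof}
A one-parameter subgroup of $SL_{k+1}$ that sends $\Phi_s(\calL)$ to zero does the same to the restriction of every $J$. Conversely, let $\Phi_s(\calL)$ be semistable, and raise the $J_\alpha$ to powers of a common degree. Their restrictions span a space of polynomials that no one-parameter subgroup of $SL_{k+1}$ sends to zero. The symmetrization in the proof of Lemma \ref{product}, applied to this group, gives a semistable product of elements of that space. Such a product is the restriction of an invariant $J$. The last assertion holds because this restriction is not zero.
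\end{proof}

\begin{rmk}\label{recover}
By the Hilbert--Mumford criterion, $\Phi_s(\calL)$ is (semi)stable if and only if it is so for every maximal torus of $SL_{k+1}$. Hence (i) and (iv) give the semistable case of \cite[Theorem 1.1]{HZ}. The stable case follows in the same way, since a sum of generators is stable if and only if $f$ is stable for $G$ and $\Phi_s(f)$ is stable for $T_{k+1}$.
\end{rmk}

\section{Sharpness of the bound}

We next construct semistable systems $\calL$ for which $\Phi_s(\calL)$ is unstable. There is one family for each of the two terms in the bound.

\begin{prop}\label{exA}
Let $3\leq d<N$ and $r=\lceil N/d\rceil$. There is a semistable $\calL\in\mathscr X_{r-1,d,n}$ such that $\Phi_s(\calL)$ is unstable for all $s<r$.
\end{prop}

\begin{proof}
Put $\kappa\doteq N-d(r-1)\geq1$. Name the variables $x_1,\ldots,x_{r-1}$ and $u_1,\ldots,u_{N'}$, where $N'=(d-1)(r-1)+\kappa$. With $h=\sum_ju_j^{d-1}$, let $\calL$ be generated by
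\[
f_0=u_1h+\sum_{i=1}^{r-1}x_i^d,\qquad f_i=x_ih\quad(1\leq i\leq r-1).
\]

The first hypothesis of Lemma \ref{free} holds because $d\geq3$. For the second, put $\theta\doteq N/(dr)$, so that $1-1/r<\theta\leq1$. Attach a total of $\theta$ to the monomials of each $x_ih$, the number $(1-\theta)/d$ to each $x_i^d$, and a total of
\[
\theta'\doteq\theta-(r-1)(1-\theta)/d
\]
to the monomials of $u_1h$. Note that $\frac12-\frac13<\theta'\leq1$. Each generator then has load $\theta$ and each $x_i$ has load $1$. The loads of all the variables add up to $dr\theta=N$, so those of the $u_j$ add up to $N'$. The factor $u_1$ of $u_1h$ contributes $\theta'\leq1$ to the load of $u_1$. The rest comes from the monomials of $h$ and can be distributed among the $u_j$ at will. So we can give load $1$ to every variable, and $\calL$ is semistable.

Now let $s<r$ and let $y^{(1)},\ldots,y^{(s)}\in\C^r$ be general. There is $b\in\C^{r-1}$ with $\sum_{i\geq1}y_ib_i=y_0$ for each of these $s$ vectors $y$. Put $t=\tau^d$ and substitute
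\[
x_i\mapsto\tau^{d^2-1}x_i-\tau^{-1}b_iu_1,\qquad u_j\mapsto\tau^{-(d+1)}u_j.
\]
This substitution has determinant $\tau^{-\kappa(d+1)}$. It transforms $ty_0f_0+\sum_{i\geq1}y_if_i$ into
\[
h\sum_{i\geq1}y_ix_i+y_0\sum_{i\geq1}(\tau^{d^2}x_i-b_iu_1)^d,
\]
which is regular at $\tau=0$. Let $J$ be an invariant of degree $e>0$ of forms of degree $ds$. A substitution multiplies $J$ by the power $dse/N$ of its determinant. So the value of $J$ on the product of our $s$ members vanishes at $t=0$ to order at least
\[
\frac{\kappa(d+1)se}{N}>\frac{se}{r}.
\]
Thus every monomial of $J(f_{y^{(1)}}\cdots f_{y^{(s)}})$ has total degree $se$, and degree greater than $se/r$ in the variables $y_0^{(1)},\ldots,y_0^{(s)}$. The weights $(r-1,-1,\ldots,-1)$ therefore destabilize $\Phi_s(\calL)$.
\end{proof}

\begin{prop}\label{exB}
Let $N\geq36$, $d\geq12\sqrt N$ and $r=\lfloor\sqrt N\rfloor$. There is a semistable $\calL\in\mathscr X_{r-1,d,n}$ in which every sum of fewer than $r$ members is unstable.
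\end{prop}

\begin{proof}
Put $N'\doteq N-r(r+3)/2$, so that $N'\geq N/4$. Take as variables the entries of a vector $x\in\C^r$, of a symmetric $r\times r$ matrix $A$, and of a vector $z\in\C^{N'}$. The group $SL_r\times O_{N'}$ acts by $(x,A,z)\mapsto(gx,(g^{-1})^tAg^{-1},g'z)$. It preserves
\[
h\doteq\sum_{3a+rb+2c=d-1}(x^tAx)^a(\det A)^b(z^tz)^c,
\]
where $a,b,c$ are non-negative integers. Let $L$ be spanned by $x_1h,\ldots,x_rh$. The group $SL_r$ acts through $G$ and induces the whole of $SL(L)$. So every proper subspace of $L$ is null, which proves the last assertion.

To apply Lemma \ref{kempf}, define $\bar a,\bar b,\bar c$ by
\[
1+2\bar a=\frac{dr}{N},\qquad\bar a+r\bar b=\frac{dr(r+1)}{2N},\qquad2\bar c=\frac{dN'}{N}.
\]
We must show that $(\bar a,\bar b,\bar c)$ lies in the convex hull of the triples that occur in $h$. We have $3\bar a+r\bar b+2\bar c=d-1$, and the hypotheses give $\bar a\geq1$, $\bar b>0$ and $2\bar c\geq3\sqrt N\geq2r+6$. Choose non-negative integers $a_0\equiv d-1$ and $b_0\equiv0$ modulo $2$ such that $(\bar a,\bar b)$ lies in the square $[a_0,a_0+2]\times[b_0,b_0+2]$. At each corner $(a,b)$ of the square, the integer $d-1-3a-rb$ is even and at least $2\bar c-6-2r\geq0$. So all four corners occur in $h$.
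\end{proof}

\begin{thm}\label{sharpTHM}
For $d\geq3$ we have $\max\{\lceil N/d\rceil,\sqrt N/12\}\leq s(d,n)\leq N/d+10\sqrt N$.
\end{thm}

\begin{proof}
The upper bound follows from Theorems \ref{circuitTHM} and \ref{mainTHM}. The inequality $s(d,n)\geq\lceil N/d\rceil$ is trivial for $d\geq N$, and is Proposition \ref{exA} otherwise. It implies $s(d,n)\geq\sqrt N/12$ when $N<36$ or $d<12\sqrt N$. In the remaining case, Proposition \ref{exB} gives $s(d,n)\geq\lfloor\sqrt N\rfloor$.
\end{proof}

\section{Stability via single members}

When $s=1$ the criterion involves only the invariants of hypersurfaces of degree $d$. We now determine when this is enough.

\begin{thm}\label{singleTHM}
If $n\leq2$, or if $n=3$ and $d$ is even, then $\gamma(d,n)=1$, so that Theorem \ref{mainTHM} holds with $s=1$. In all other cases there is a semistable pencil, net or larger linear system $\calL$ for which $\Phi_1(\calL)$ is unstable.
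\end{thm}

\begin{proof}
For the first assertion, suppose that there is a triangular circuit with $r\geq2$. For $j\geq2$, complete $e=e_{1j}$ to an $\mathfrak{sl}_2$-triple, and let $\lambda$ be the associated one-parameter subgroup of $G$. On $W$, the weights of $\lambda$ are $\geq0$ on $\ker e$, they are $\geq1$ on $\ker e\cap\im e$, and they are $\geq-1$ on $\ker e^2$. Thus
\[
\omega(f_1,\lambda)\geq1,\qquad\omega(f_j,\lambda)\geq-1,\qquad\omega(f_a,\lambda)\geq0\quad(a\neq j).
\]
Since $m_1>0$, inequality (\ref{massineq}) forces $\omega(f_j,\lambda)=-1$. In particular $W$ has an odd weight. This excludes the Jordan types $(3)$ and $(3,1)$ for $e$, and also $(2,2)$ and $(4)$ when $d$ is even. So every $e_{1j}$ has rank one, and Lemma \ref{rankone} gives $3\leq d<N$. This contradicts the hypothesis.

For the second assertion, the range $3\leq d<N$ is covered by Proposition \ref{exA}. Three cases remain.

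\medskip
\noindent\emph{Case 1: $d\geq N\geq5$.}
Take as variables the entries of $x\in\C^2$, of a traceless $2\times2$ matrix $A$, and of $z\in\C^{N-5}$. Consider the pencil generated by the two entries of the vector
\[
\sum_{3a+2c\leq d-1}\det(x,Ax)^a\,(z^tz)^c\,A^{d-1-3a-2c}x,
\]
where $a,c$ are non-negative integers, and $c=0$ if $N=5$. It is preserved by $SL_2\times O_{N-5}$, with $SL_2$ acting on $A$ by conjugation. The group $SL_2$ acts on $L$ by its two-dimensional representation, so every member is unstable and $\Phi_1(\calL)=0$.

By Lemma \ref{kempf}, it is enough to show that the point
\[
(\bar a,\bar c)=\left(\frac dN-\frac12,\ \frac{d(N-5)}{2N}\right)
\]
lies in the convex hull of the pairs $(a,c)$ that occur. Its coordinates are non-negative, and $3\bar a+2\bar c\leq d-\frac72$. Let $a_0,c_0$ be their integer parts. If the fractional parts add up to at most $1$, the point lies in the triangle with vertices $(a_0,c_0)$, $(a_0+1,c_0)$, $(a_0,c_0+1)$. These satisfy $3a+2c\leq d-1$, because $3a_0+2c_0\leq d-4$. (If $N=5$, the third vertex is not needed.) Otherwise $3a_0+2c_0\leq d-6$, and all four corners of the unit square occur.

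\medskip
\noindent\emph{Case 2: $N=4$ and $d$ is odd.}
Put $q=x_1y_2-x_2y_1$ and
\[
f_1=qx_1+y_1^3+y_2^3,\qquad f_2=qx_2+y_1^2y_2.
\]
Attach the numbers $3,2,1,6$ to the monomials $x_1x_2y_1$, $y_1^3$, $y_2^3$, $x_1x_2y_2$, and $0$ to the others. Lemma \ref{free} shows that this pencil of cubics is semistable. Let $\calL$ be obtained by multiplying it by $q^{(d-3)/2}$. Since $\omega(q,\lambda)\leq0$ for all $\lambda$ in $G$, the pencil $\calL$ is semistable too. The substitution
\[
(x_1,x_2,y_1,y_2)\mapsto(t^{-3}x_1,\ tx_2-t^{-2}x_1,\ t^{-1}y_1,\ t^3y_2-y_1)
\]
has determinant one and preserves $q$. It transforms $tf_1+f_2$ into $t\big(f_2+(t^3y_2-y_1)^3\big)$. So each invariant of degree $e$ restricts to a binary form of degree $e$ that vanishes to order at least $e$ at $t=0$. Hence $\Phi_1(\calL)$ is unstable.

\medskip
\noindent\emph{Case 3: $d=2$ and $N\geq5$.}
Consider the following triples of quadrics, where the subscript is the number of variables (for the first, cf. \cite{FS}):
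\begin{align*}
F_5&=(x_0x_2-x_1^2+y_0y_1,\ x_0y_1-x_1y_0,\ x_1y_1-x_2y_0),\\
F_6&=(x_1y_2-x_2y_1,\ x_2y_0-x_0y_2,\ x_0y_1-x_1y_0),\\
F_2&=(z_0^2,\ z_0z_1,\ z_1^2),\qquad F_3=(z_0^2,\ z_1^2,\ z_2^2).
\end{align*}
Each satisfies the hypotheses of Lemma \ref{free}. For $F_5$, attach $3,1,1,3,2,2,3$ to the monomials in the order written. For the others, attach $1$ to every monomial. After rescaling so that every variable has load $1$, we see that entrywise sums of these triples in disjoint sets of variables satisfy the hypotheses as well. They therefore define semistable nets.

The members of $F_6$ have rank four. Adding copies of $F_2$ and $F_3$ to it gives nets with zero discriminant for $N=6$ and for all $N\geq8$. In coordinates $(a:b:c)$ on the net, the discriminant of $F_5$ is a multiple of $a^3(a^2+bc)$. So for $N=5$ and $N=7$, the nets $F_5$ and $F_5+F_2$ have a discriminant of degree $N$ that contains a triple line. Such a curve is unstable, because $3>N/3$.
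\end{proof}

For quadrics, Theorem \ref{singleTHM} shows that a linear system of any dimension in $\P^2$ or $\P^3$ is semistable exactly when its discriminant is. For nets this is the semistable half of the criteria of Wall and of \cite{HPZ}. For pencils, the Hilbert--Mumford criterion for tuples of binary forms turns Theorem \ref{mainTHM} into a condition on one member.

\begin{cor}\label{pencils}
Let $\calP$ be a pencil of plane curves of degree $d\geq2$, or of surfaces of even degree in $\P^3$. Then $\calP$ is unstable if and only if it has a member at which the restriction to $\calP$ of every non-constant homogeneous invariant $J$ vanishes to order $>\frac12\deg J$. If $\calP$ has a stable member, then $\calP$ is non-stable if and only if the same holds with $\geq$ in place of $>$.
\end{cor}

\begin{rmk}
The invariants of plane cubics are generated in degrees $4$ and $6$. For a pencil with a smooth member, the two generators are the coefficients of a Weierstrass equation of the associated elliptic surface. By Corollary \ref{pencils}, the pencil is unstable if and only if they vanish to orders at least $(3,4)$ at some member, and non-stable if and only if they vanish to orders at least $(2,3)$. These are the conditions for a fiber of type $IV^*$, $III^*$ or $II^*$, and for a non-reduced fiber, in agreement with \cite{Miranda}. Case 2 above shows that the analogous statement fails for pencils of cubic surfaces.
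\end{rmk}

\end{document}
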